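\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\claim}[1]{\par\medskip\noindent{\bf #1}\ \ \begingroup\it}
\newcommand{\done}{\par\endgroup\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\bul}{\par\smallskip\noindent$\bullet$\ \ }
\newcommand{\itm}[1]{\par\smallskip\noindent{\rm (#1)}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\db}{\overline d}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{On the Bernoulli property of processes observed through noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 60G10, 94A40}
\keywords{Bernoulli process, $K$-process, memoryless channel, less noisy order, thinning, secret sharing.}

\begin{abstract}
Given two memoryless channels, we show that the Bernoulli property passes from the output of the first to the output of the second, for every stationary input, exactly when the first is less noisy than the second. In particular, independent thinning can make a non-Bernoulli process Bernoulli, at any prescribed threshold. Deleting a fixed proportion of sufficiently long blocks cannot.
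\end{abstract}
\maketitle

\section*{\S1. Introduction: noisy observations}

A {\it process} is a stationary sequence $X=(X_t)_{t\in\Z}$ with values in a finite set $A$. It is called
\bul {\it Bernoulli} if it is a factor of an i.i.d.\ sequence;
\bul a {\it $K$-process} if it has no non-trivial factor of zero entropy.
\smallskip

A (memoryless) {\it channel} on $A$ is a stochastic matrix $V:A\times B\to[0,1]$, where $B$ is finite. The {\it output} $VX$ is obtained by replacing each $X_t$, independently, with a sample from $V(X_t,\cdot)$. Examples are:
\bul the {\it erasure} $E_p$, which keeps a letter with probability $p$ and otherwise prints ``?'';
\bul the {\it thinning} $\Theta_p$ on $\{0,1\}$, which fixes $0$ and changes $1$ to $0$ with probability $1-p$;
\bul the {\it flip} $F_\delta$ on $\{0,1\}$, which changes a letter with probability $\delta$.
\smallskip

By Ornstein's theory \cite{O}, the non-trivial Bernoulli processes are those isomorphic to Bernoulli shifts. The outputs of a Bernoulli process are Bernoulli. Since the Bernoulli class is $\db$-closed, a given non-Bernoulli process stays non-Bernoulli under sufficiently weak noise. The same holds under any noise from which the process can be recovered exactly, as in the filtering theorem of \cite{F} and for the ``invulnerable sources'' of \cite{GOD}.

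Without exact recovery, the output of $E_p$ $(p>0)$ still determines the law of the input, and it is mixing, or a $K$-process, only if the input is. This leads to two questions.
\bul If a noisy observation of $X$ is Bernoulli, must $X$ be Bernoulli?
\bul For which pairs of channels does ``$VX$ is Bernoulli'' imply ``$WX$ is Bernoulli''?
\smallskip

We have not seen these questions in a published list of problems, and we know of no earlier answer to either. The answer involves an order introduced in \cite{KM} for the purposes of coding theory.

The channel $V$ is {\it less noisy} than $W$, written $V\succeq W$, if
$$I(U;V\xi)\ge I(U;W\xi)$$
for every pair $(U,\xi)$ of finite valued random variables with $\xi\in A$. Here $I$ is mutual information, and the channels act independently of $U$ given $\xi$.

\claim{Main theorem} For channels $V,W$ on $A$, the following are equivalent:
\itm{i} $V\succeq W$;
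\itm{ii} $WX$ is Bernoulli for every process $X$ such that $VX$ is Bernoulli;
\itm{iii} $WX$ is Bernoulli for every $K$-process $X$ such that $VX$ is Bernoulli.
\done

Statement (ii) is immediate if $W$ consists of $V$ followed by another channel, but (i) is strictly weaker than this. For $\delta<\frac12$, one can produce $F_\delta$ from $E_p$ only if $p\ge1-2\delta$, whereas $E_p\succeq F_\delta$ as soon as $p\ge(1-2\delta)^2$.

\subsection*{Description of results}
In \S2 we put the extremality criterion for the Bernoulli property in the quantitative form used later. We prove (i)$\Rightarrow$(ii) in \S3, and (iii)$\Rightarrow$(i) in \S4 by constructing a process from a wiretap code and iterated secret sharing. As (ii)$\Rightarrow$(iii) is trivial, this gives the main theorem. In \S5 we show that
\par\smallskip\noindent - only lossless channels preserve the failure of the Bernoulli property;
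\par\smallskip\noindent - the Bernoulli property has a threshold under thinning, which can be any number in $(0,1)$;
\par\smallskip\noindent - there is no such threshold for deletion in long blocks.

\subsection*{Notation}
Logarithms are natural. We write
\bul $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, $h(X)$ for the entropy of a process, and $H_2(t):=-t\log t-(1-t)\log(1-t)$;
\bul $\mu_n$ for the law of $X_1^n=(X_1,\dots,X_n)$;
\bul $V\nu$ for the law of the output when a word with law $\nu$ is sent through $V$ letter by letter;
\bul $d_n(x,y):=\frac1n\#\{i:x_i\ne y_i\}$ for $x,y\in A^n$;
\bul $\db(\nu,\nu')$ for the least expectation of $d_n$ over couplings of $\nu$ and $\nu'$;
\bul $\db(X,X')$ for the least value of $\Prob(X_0\ne X_0')$ over stationary couplings of two processes.

\section*{\S2 Extremality}

\subsection*{Basics}
We use the following known facts.
\bul A $\db$-limit of Bernoulli processes is Bernoulli. So is any process $Y$ which is {\it very weak Bernoulli}, meaning that
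$$\E\,\db\big(\mathrm{law}(Y_1^n\mid Y_{-\infty}^0),\ \mathrm{law}(Y_1^n)\big)\xrightarrow[n\to\infty]{}0$$
(see \cite{O}, \cite{Sh}).
\bul If $\pi$ is a product measure on $A^n$, then
\begin{equation}\label{marton}
\db(\nu,\pi)\le\sqrt{D(\nu\|\pi)/2n}
\end{equation}
for every probability $\nu$ on $A^n$ (\cite{Ma}). Also, for $s>0$ and $f$ $1$-Lipschitz with respect to $d_n$,
\begin{equation}\label{mcd}
\pi\Big(f\ge\int f\,d\pi+s\Big)\le e^{-2s^2n}
\end{equation}
(\cite{Mc}).

\subsection*{Decompositions}
A {\it decomposition} of $\mu_n$ is a random probability $\alpha$ on $A^n$ with $\E\alpha=\mu_n$. Its {\it cost} is
$$c(\alpha):=\tfrac1n\E D(\alpha\|\mu_n)=\tfrac1n\big(H(\mu_n)-\E H(\alpha)\big).$$
For example, $\mathrm{law}(X_1^n\mid U)$ is a decomposition with cost $I(U;X_1^n)/n$. For any channel $V$, the random measure $V\alpha$ is a decomposition of $V\mu_n$, and $c(V\alpha)\le c(\alpha)$.

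Set
$$\Delta_n(X,\delta):=\sup\E\,\db(\alpha,\beta),\qquad
\Delta(X):=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Delta_n(X,\delta).$$
The supremum is over pairs of decompositions of $\mu_n$, with arbitrary joint law, such that $c(\alpha)+c(\beta)\le\delta$.

The next proposition is a version of Thouvenot's extremality criterion; see \cite{KMc}, \cite{MS} and \cite{Au}. We include the proof because we need the bound in (ii).

\claim{Proposition 2.1}
\itm{i} If $\Delta(X)=0$, then $X$ is Bernoulli.
\itm{ii} If $X'$ is Bernoulli, then $\Delta(X)\le2\db(X,X')$. In particular $\Delta(X')=0$.
\done

\pf{Proof} The decomposition $\alpha=\mathrm{law}(X_1^n\mid X_{-\infty}^0)$ has cost $H(\mu_n)/n-h(X)$, which tends to $0$. Comparing it with $\beta=\mu_n$ shows that $X$ is very weak Bernoulli when $\Delta(X)=0$. This is (i).

Every Bernoulli process is a $\db$-limit of finite range codings of finite valued i.i.d.\ sequences. So for (ii) we may assume that $X'=\phi(\zeta)$, where $\zeta$ is such a sequence and $\phi$ has radius $r$. Join $X$ with $\zeta$ so that $\Prob(X_0\ne X'_0)=\db(X,X')$, and let $\pi$ be the law of $\zeta_{1-r}^{n+r}$.

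For a decomposition $\alpha$ of $\mu_n$, put
$$\widetilde\alpha:=\sum_x\alpha(x)\,\mathrm{law}(\zeta_{1-r}^{n+r}\mid X_1^n=x).$$
Then $\E\,\db(\alpha,\phi\widetilde\alpha)\le\db(X,X')$ and $\E D(\widetilde\alpha\|\pi)\le nc(\alpha)$. One letter of $\zeta$ affects at most $2r+1$ letters of $X'$, so by \eqref{marton},
$$\E\,\db(\alpha,\phi\pi)\le\db(X,X')+(2r+1)\,\tfrac{n+2r}n\,\sqrt{c(\alpha)}.$$
The same holds for $\beta$, and (ii) follows by the triangle inequality. \qed

\section*{\S3 Less noisy channels}

\claim{Theorem 3.1} If $V\succeq W$ and $VX$ is Bernoulli, then $WX$ is Bernoulli.\done

Let $B$ and $C$ be the output alphabets of $V$ and $W$. The hypothesis compares amounts of information, and the conclusion concerns Hamming distances. The following lemma connects the two through tests with exponentially small error. Its estimates are of the ``blowing up'' type of \cite{AGK}.

\claim{Lemma 3.2} Suppose that $V\succeq W$, and let $\e>0$. There are $\tau>0$ and $n_0$ with the following property.

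Let $n\ge n_0$, let $f:C^n\to\mathbb R$ be $1$-Lipschitz, and put $g(x):=\int f\,d(W\delta_x)$ for $x\in A^n$. If $\nu_0,\nu_1$ are probabilities on $A^n$ such that
$$\nu_0(g\le s)=\nu_1(g\ge s+\e)=1$$
for some $s\in\mathbb R$, then $\db(V\nu_0,V\nu_1)\ge\tau$.
\done

\pf{Proof of lemma 3.2} After discarding unused letters of $B$, we have
$$v:=\min_{b\in B}\frac1{|A|}\sum_{a\in A}V(a,b)>0.$$
Choose $0<\tau\le\min\{\frac\e4,\frac1{12}\}$ so small that
$$\Lambda:=H_2(6\tau)+6\tau\log\frac{|B|}{v\tau}<\frac{\e^2}{10}.$$

Let $U$ be a fair bit and let $x\in A^n$ have conditional law $\nu_U$. Form $x'$ by replacing each letter of $x$, independently with probability $\tau$, by a uniformly chosen letter. Let $Z$ and $Y$ be the outputs of $V$ and $W$ on the input $x'$.

{\it The bit can be read from $Y$.} Given $x$, the word $Y$ has a product law within $\db$-distance $\tau$ of $W\delta_x$. Hence $|\E(f(Y)\mid x)-g(x)|\le\e/4$. By \eqref{mcd}, comparing $f(Y)$ with $s+\e/2$ identifies $U$ with error probability at most $e^{-\e^2n/8}$. By Fano's inequality, for large $n$,
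$$H(U\mid Y)\le H_2(e^{-\e^2n/8})\le e^{-\e^2n/9}.$$

{\it The bit can be read from $Z$.} Change the channel from $W$ to $V$ one coordinate at a time. At the $i$th change, condition on the other $n-1$ outputs and apply the definition of $V\succeq W$ to the pair $(U,x_i')$. By the chain rule, the information about $U$ does not decrease. Thus
\begin{equation}\label{equiv}
H(U\mid Z)\le H(U\mid Y)\le e^{-\e^2n/9}.
\end{equation}
Let $P_i:=\mathrm{law}(Z\mid U=i)$ and $T:=\{z:P_0(z)\le P_1(z)\}$. Since $H_2(t)\ge\min\{t,1-t\}$, it follows from \eqref{equiv} that
\begin{equation}\label{test}
P_0(T)+P_1(T^c)=\sum_z\min\{P_0(z),P_1(z)\}\le2e^{-\e^2n/9}.
\end{equation}

{\it The test $T$ tolerates changes.} Given $x$, the letters of $Z$ are independent, and each takes every value with probability at least $v\tau$. So changing one letter of $z$ multiplies $P_0(z)$ by at most $1/(v\tau)$. A ball of radius $6\tau$ in $B^n$ has at most $e^{nH_2(6\tau)}|B|^{6\tau n}$ points. Therefore the closed $6\tau$-neighbourhood $T^+$ of $T$ satisfies
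$$P_0(T^+)\le e^{\Lambda n}P_0(T).$$

Now suppose that $\db(V\nu_0,V\nu_1)<\tau$. As $\db(P_i,V\nu_i)\le\tau$, we get $\db(P_0,P_1)<3\tau$. Under an optimal coupling $(z_0,z_1)$ of $P_0$ and $P_1$, the event $d_n(z_0,z_1)\le6\tau$ has probability at least $\frac12$. On this event, $z_1\notin T$ or $z_0\in T^+$. By \eqref{test},
$$\tfrac12\le P_1(T^c)+P_0(T^+)\le2e^{\Lambda n-\e^2n/9},$$
which is false for large $n$. \qed

\pf{Proof of theorem 3.1} Let $Y=WX$ and $\alpha:=\mathrm{law}(X_1^n\mid Y_{-\infty}^0)$. Then $\mathrm{law}(Y_1^n\mid Y_{-\infty}^0)=W\alpha$ and
$$c(\alpha)\le\tfrac1nI(X_{-\infty}^0;X_1^n)\xrightarrow[n\to\infty]{}0.$$
To see that $Y$ is very weak Bernoulli, it suffices to show, for each $\e>0$, that the probability of
$$G_n:=[\db(W\alpha,W\mu_n)>3\e]$$
tends to $0$.

On $G_n$, Kantorovich duality gives a $1$-Lipschitz $f:C^n\to[0,1]$ such that, with $g$ as in lemma 3.2,
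$$\int g\,d\alpha>\int g\,d\mu_n+3\e.$$
We take $f$ from a fixed countable dense family, so that the choice is measurable. Put
$$s:=\int g\,d\mu_n+\e,\qquad S_0:=[g\le s],\qquad S_1:=[g\ge s+\e].$$
Since $0\le g\le1$, we have $\mu_n(S_0)\ge\e$ and $\alpha(S_1)\ge\e$. Off $G_n$, put $S_0=S_1=A^n$.

Given $\alpha$, make two independent choices.
\bul Let $\alpha'$ be $\alpha(\cdot\mid S_1)$ with probability $\alpha(S_1)$, and $\alpha(\cdot\mid S_1^c)$ otherwise.
\bul Let $\beta'$ be $\mu_n(\cdot\mid S_0)$ with probability $\mu_n(S_0)$, and $\mu_n(\cdot\mid S_0^c)$ otherwise.
\smallskip

These are decompositions of $\mu_n$, and
$$c(\alpha')+c(\beta')\le c(\alpha)+\tfrac{2\log2}n\xrightarrow[n\to\infty]{}0.$$
By lemma 3.2, for $n\ge n_0$,
$$\E\,\db(V\alpha',V\beta')\ge\tau\e^2\,\Prob(G_n).$$
The left hand side tends to $0$, because $\Delta(VX)=0$ by proposition 2.1. \qed

\section*{\S4 A tower of shared secrets}

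\claim{Theorem 4.1} If $V\not\succeq W$, then there is a $K$-process $X$ such that $VX$ is Bernoulli and $WX$ is not.\done

The process is built from nested intervals, as are the non-Bernoulli examples of \cite{OS}. Each interval has a label, which it distributes among its subintervals by the polynomial secret sharing of \cite{Sha}. Secret sharing was iterated in this way, on a tree, in \cite{Mo}. The labels of the shortest intervals are written in a code which can be read through $W$ but rarely through $V$.

\subsection*{The code}
The next lemma is the wiretap coding theorem of \cite{Wy2} and \cite{CK} for a fixed number of messages, with secrecy measured in total variation.

\claim{Lemma 4.2} Suppose that $V\not\succeq W$. For each prime $q$ and each $\eta>0$, there are $\ell\ge1$, probabilities $\nu_u$ $(u\in\F_q)$ on $A^\ell$, and a map $\phi:C^\ell\to\F_q$ such that
\begin{gather}
W\nu_u(\phi\ne u)\le\eta\quad\text{for all }u,\label{read}\\
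\sum_{z\in B^\ell}\min_uV\nu_u(z)\ge1-\eta.\label{hide}
\end{gather}
\done

\pf{Proof} We use two classical facts. Let $(U,Z)$ be a finite valued pair and let $R>0$. Draw $e^{(R+o(1))\ell}$ independent words with law $\mathrm{law}(U)^{\otimes\ell}$, choose one of them uniformly, and send it through the channel $\mathrm{law}(Z\mid U)$. The following hold in expectation over the list of words, as $\ell\to\infty$.
\bul If $R<I(U;Z)$, the least probability of error in identifying the choice from the output tends to $0$ (Shannon; see \cite[\S7.7]{CT}).
\bul If $R>I(U;Z)$, the total variation distance from the law of the output to $\mathrm{law}(Z)^{\otimes\ell}$ tends to $0$ (\cite{Wy1}; see \cite[Lemma IV.1]{Cu}).
\smallskip

Choose $(U,\xi)$ and $R$ with $I(U;V\xi)<R<I(U;W\xi)$. For each $u\in\F_q$ draw a list of $\lceil e^{R\ell}\rceil$ words. Let $\nu_u$ be the law obtained by sending a uniform word of this list through $\mathrm{law}(\xi\mid U)$. Apply the first fact to the union of the lists with $Z=W\xi$, and the second to each list with $Z=V\xi$. Since $q$ is fixed, \eqref{read} and \eqref{hide} hold with probability tending to $1$. \qed
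\medskip

Fix primes $q_k$ with $2^{k+8}<q_k<2^{k+9}$ $(k\ge1)$. Then
$$q_{k+1}<4q_k\quad\text{and}\quad\sigma:=\sum_{k\ge1}\frac1{q_k}<2^{-8}.$$
Take $\ell$, $\nu_u$ and $\phi$ from lemma 4.2 with $q=q_1$ and $\eta:=q_1^{-2}$.

\subsection*{The marker}
As $V\not\succeq W$, the matrix $W$ has two different rows, indexed by $a_1,a_{-1}\in A$. These rows are linearly independent, so there is $\psi:C\to\mathbb R$ with
$$\sum_yW(a_{\pm1},y)\psi(y)=\pm1.$$
Let $M:=\max|\psi|$. Choose $m\ge20\ell M$ and $w\in\{\pm1\}^m$ such that
\begin{equation}\label{mlarge}
e^{-m/(32M^2)}\le\frac\eta{m+\ell}
\end{equation}
and
\begin{equation}\label{marker}
\Big|\sum_{j=i}^{i'}w_j\Big|\le\frac m{20},\qquad
\Big|\sum_{j=1}^{m-s}w_jw_{j+s}\Big|\le\frac m{20}
\end{equation}
whenever $1\le i\le i'\le m$ and $1\le s<m$. For uniformly random $w$, each sum in \eqref{marker} is a sum of independent signs. So such a $w$ exists for all large $m$.

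\subsection*{The intervals}
Put $n_1:=m+\ell$ and $n_{k+1}:=q_kn_k$. Let $\T_k$ be a random family of disjoint intervals of length $n_k$ in $\Z$ which is a factor of an i.i.d.\ sequence and covers each site with probability at least $1-1/q_k$. To obtain one, mark sites independently with probability $1/(q_kn_k)$, and fill the interval from each mark up to the next with as many intervals of length $n_k$ as fit.

Take the $\T_k$ independent and write $\T=(\T_k)_{k\ge1}$. The members of $\T_k$ have {\it level} $k$. An interval of length at most $n_k$ meets at most two of them.

Call $I\in\T_k$ a {\it child} of $J\in\T_{k+1}$ if $I\subset J$. Its {\it index} is then
$$x(I):=\Big\lfloor\frac{\min I-\min J}{n_k}\Big\rfloor\in\{0,\dots,q_k-1\}=\F_{q_k}.$$
Different children of $J$ have different indices. Given $\T_1,\dots,\T_k$, a specified member of $\T_k$ has no parent with probability at most
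\begin{equation}\label{orphan}
\frac1{q_{k+1}}+\frac{n_k}{n_{k+1}}\le\frac2{q_k}.
\end{equation}

\subsection*{The labels}
Given $\T$, each interval of level $k$ gets a label in $\F_{q_k}$ by the following rules.
\bul Intervals without a parent get independent uniform labels.
\bul Suppose that $J\in\T_{k+1}$ has the label $u=u'q_k+u''$, where $0\le u',u''<q_k$. Draw fresh independent uniform $\lambda,\lambda'\in\F_{q_k}$ and put
$$P_J(x):=x^5+u'x^3+u''x^2+\lambda x+\lambda'\in\F_{q_k}[x].$$
Each child $I$ of $J$ gets the label $P_J(x(I))$.
\smallskip

Because of the term $\lambda x+\lambda'$, we have:
\begin{equation}\label{pair}
\begin{gathered}
\text{given $\T$ and the labels of level $k+1$, any two intervals}\\
\text{of level $k$ have independent uniform labels.}
\end{gathered}
\end{equation}

To define all the labels together, start the rules from independent uniform labels at level $N$, and let $N\to\infty$. Consider the intervals of level at most $k$ which meet a fixed window of length $n_k$. By \eqref{pair}, the joint law of their labels is the same for all $N\ge k$. Thus the limit law exists. It is stationary jointly with $\T$, and given $\T$ and the labels of any level, the lower labels are generated by the rules.

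\subsection*{The process}
On each $I\in\T_1$ with label $u$, write the marker $a_{w_1}\cdots a_{w_m}$, followed by an independent sample from $\nu_u$. At sites not covered by $\T_1$, write $a_1$. This is $X$.

Theorem 4.1 follows from the next two lemmas.

\claim{Lemma 4.3} If $V'$ is any channel on $A$ satisfying \eqref{hide}, then $V'X$ is Bernoulli.\done

\pf{Proof} By \eqref{hide}, there are probabilities $\rho$ and $\rho_u$ such that
$$V'\nu_u=(1-\eta)\rho+\eta\rho_u.$$
So $Z=V'X$ can be generated as follows. Declare each interval of level $1$ {\it open} with probability $\eta$, independently of each other and of the labels. On the last $\ell$ sites of the interval, sample the output from $\rho_u$ if it is open with label $u$, and from $\rho$ if it is not open. The outputs at all other sites do not involve the labels.

Declare an interval of level $k+1$ open if at least three of its children are open. Given $\T$, an interval of level $k$ is open with probability at most $q_k^{-2}$. This holds for $k=1$ by the choice of $\eta$. The children of an interval are open independently, so the induction step is
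$$\binom{q_k}3q_k^{-6}\le q_k^{-3}\le q_{k+1}^{-2}.$$

Condition on $\T$ and on the set of open intervals. We claim that if $J$ is not open, then the joint law of the outputs on its descendants of level $1$ does not depend on the label of $J$. This is clear at level $1$, where we count $J$ as its own descendant.

At higher levels, the outputs below different children are independent given the children's labels. By induction, only the labels of open children affect their laws. There are at most two open children, and by \eqref{pair} their labels are independent and uniform whatever the label of $J$. The claim follows.

Now fix $k$. Give each open interval of level $k$ a fresh uniform label, and generate the labels and outputs below it again. Call the result $Z^{(k)}$. This is a stationary coupling, so
$$\db(Z,Z^{(k)})\le q_k^{-2}.$$
By the claim, $Z^{(k)}$ has the law obtained by giving {\it all} intervals of level $k$ independent uniform labels. Hence it is a factor of $(\T_1,\dots,\T_k)$ and an independent i.i.d.\ sequence. So $Z$ is a $\db$-limit of Bernoulli processes. \qed
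\medskip

Define the {\it label process} $L$ by letting $L_t$ be the label of the interval of level $1$ starting at $t$, and $L_t=*$ if there is none.

\claim{Lemma 4.4} $\displaystyle\Delta(L)\ge\frac1{2n_1}$.\done

\pf{Proof} Let $n=n_N$. Let $U$ be the list of those intervals of level $N$ which meet $[1,n]$, together with their labels. There are at most two of them, so
$$H(U)\le2\log(2nq_N)=o(n)\quad\text{as }N\to\infty.$$
Let $\alpha:=\mathrm{law}(L_1^n\mid U)$. Let $U'$ be an independent copy of $U$, with corresponding decomposition $\beta$. The costs of $\alpha$ and $\beta$ tend to $0$, so it suffices to show that $\E\,\db(\alpha,\beta)\ge1/(2n_1)$.

Given $(U,U')$, couple $\alpha$ and $\beta$ optimally, and extend this to a coupling of two copies of the whole construction. Objects of the second copy are primed. The expected number of $t\in[1,n]$ with $L_t\ne*$ is at least $(1-\sigma)n/n_1$. Call such a $t$ a {\it match} if $L_t=L'_t$.

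At a match, consider the two intervals of level $1$ starting at $t$, and their ancestors (each interval being its own ancestor). At least one of the following holds.
\itm{a} One of the two has no ancestor of level $N$.
\itm{b} Their ancestors of level $N$ have equal labels.
\itm{c} For some $k<N$, their ancestors $I,I'$ of level $k$ have equal labels, and the parents $J,J'$ of these have different labels.
\smallskip

By \eqref{orphan}, the expected number of matches of type (a) is at most $4\sigma n/n_1$. The independent lists $U$ and $U'$ share a label with probability at most $4/q_N$, and there are at most $n/n_1$ matches. So the same bound holds for type (b).

For type (c), fix $k$. At most $2n/n_{k+1}$ intervals $J$ meet $[1,n]$, and each of them meets at most two intervals $J'$. Fix such a pair, with different labels. If children $I\subset J$ and $I'\subset J'$ intersect, then $s:=x(I')-x(I)$ satisfies
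$$\Big|s-\frac{\min J-\min J'}{n_k}\Big|<2.$$
This leaves at most four values of $s$.

For each of them, the polynomial $P_{J'}(x+s)-P_J(x)$ has degree at most $4$ and is non-zero. Indeed, if $s\ne0$ in $\F_{q_k}$, its leading term is $5sx^4$. If $s=0$ in $\F_{q_k}$, the different labels give a non-zero coefficient of $x^3$ or $x^2$. So at most $16$ children of $J$ meet a child of $J'$ with the same label.

Each of these children accounts for at most $n_k/n_1$ matches. The number of matches of type (c) is therefore at most
$$\sum_{k<N}\frac{4n}{n_{k+1}}\cdot16\cdot\frac{n_k}{n_1}\le\frac{64\sigma n}{n_1}.$$
Altogether,
$$\E\,\db(\alpha,\beta)\ge\frac{1-73\sigma}{n_1}>\frac1{2n_1},$$
as required. \qed

\pf{Proof of theorem 4.1} By lemma 4.3, $VX$ is Bernoulli.
\smallskip

{\it $X$ is a $K$-process.} Let $p=\eta/\ell$. The channel $E_p$ erases a whole word of length $\ell$ with probability at least $1-\eta$, so it satisfies \eqref{hide}. Thus $Z=E_pX$ is Bernoulli by lemma 4.3. For every event $G$ determined by $X$, every finite $S\subset\Z$ and every $x\in A^S$,
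\begin{equation}\label{erase}
\Prob(G\cap[Z|_S=x])=p^{|S|}\,\Prob(G\cap[X|_S=x]).
\end{equation}
Taking $G$ to be the sure event shows that $X$ is mixing.

Now let $G$ belong to a zero entropy factor of $X$. A Bernoulli process is disjoint from every system of zero entropy (\cite{F}), so $G$ is independent of $Z$. By \eqref{erase}, $G$ is independent of $X$, and hence trivial.
\smallskip

{\it $Y=WX$ is not Bernoulli.} Set $\Sigma_t:=\sum_{j=1}^mw_j\psi(Y_{t+j-1})$ and
$$\widehat L_t:=\begin{cases}\phi(Y_{t+m},\dots,Y_{t+m+\ell-1})&\text{if }\Sigma_t\ge m/2,\\ *&\text{otherwise.}\end{cases}$$
Condition on $X$ and $L$. Then $\Sigma_t$ is a sum of $m$ independent terms bounded by $M$. If $L_t\ne*$, its mean is $m$.

If $L_t=*$, the window $[t,t+m)$ consists of parts of at most two markers, each displaced relative to the window, at most one run of uncovered sites, and at most $2\ell$ other sites. By \eqref{marker}, the mean of $\Sigma_t$ is then at most
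$$\frac{3m}{20}+2\ell M\le\frac m4.$$

By Hoeffding's inequality and \eqref{mlarge}, the test $\Sigma_t\ge m/2$ decides whether $L_t\ne*$ with error probability at most $\eta/n_1$. Together with \eqref{read} and $\Prob(L_0\ne*)\le1/n_1$, this gives
$$\db(L,\widehat L)\le\frac{2\eta}{n_1}.$$
If $Y$ were Bernoulli, its factor $\widehat L$ would be Bernoulli too. Proposition 2.1 would then give $\Delta(L)\le4\eta/n_1$, contradicting lemma 4.4. \qed

\section*{\S5 Erasure and thinning}

\subsection*{Lossless channels}
Call $V$ {\it lossless} if its rows have disjoint supports. If $V$ is less noisy than the identity, then taking $U=\xi$ uniform gives $H(\xi\mid V\xi)=0$, so $V$ is lossless. The converse is clear. The main theorem therefore answers the first question of \S1.

\claim{Corollary 5.1} If $V$ is not lossless, then there is a non-Bernoulli $K$-process $X$ such that $VX$ is Bernoulli.\done

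For example, for each $0<\delta<\frac12$, some non-Bernoulli binary $K$-process becomes Bernoulli when its letters are flipped independently with probability $\delta$.

\subsection*{Comparison with erasure}
The {\it contraction coefficient} of $W$ is
$$\kappa(W):=\sup\Big\{\frac{I(U;W\xi)}{I(U;\xi)}:\ I(U;\xi)>0\Big\}.$$
Since $I(U;E_p\xi)=pI(U;\xi)$, we have $E_p\succeq W$ iff $p\ge\kappa(W)$, as noted in \cite{PW}. It is known that $\kappa(F_\delta)=(1-2\delta)^2$ (\cite{AG}, \cite{PW}).

\claim{Corollary 5.2} The implication ``$E_pX$ is Bernoulli $\Rightarrow$ $WX$ is Bernoulli'' holds for all $X$ iff $p\ge\kappa(W)$. For $W=F_\delta$, the condition is $p\ge(1-2\delta)^2$.\done

\subsection*{The thinning threshold}
Let $X$ be a $\{0,1\}$-valued process. We have $\Theta_p\Theta_s=\Theta_{ps}$ and $\db(\Theta_pX,\Theta_sX)\le|p-s|$. Hence
$$\{p\in[0,1]:\ \Theta_pX\text{ is Bernoulli}\}=[0,p_c(X)]$$
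for some $p_c(X)\in[0,1]$.

\claim{Corollary 5.3} For every $\theta\in(0,1)$, there is a $K$-process $X$ with $p_c(X)=\theta$.\done

\pf{Proof} If $\Prob(\xi=1)=\e$ and $p>0$, then
$$I(\xi;\Theta_p\xi)=H_2(p\e)-\e H_2(p)\sim p\e\log\tfrac1\e\quad\text{as }\e\to0.$$
So $\Theta_{\theta/2}\not\succeq\Theta_\theta$. By theorem 4.1, there is a $K$-process $X'$ with $\theta/2\le p_c(X')<\theta$. Put $s:=p_c(X')/\theta$ and $X:=\Theta_sX'$. This is a factor of the product of $X'$ with an i.i.d.\ sequence, so it is a $K$-process, and $p_c(X)=p_c(X')/s=\theta$. \qed

\subsection*{Deletion in long blocks}
In the examples above, sites are lost independently of each other. The situation changes if they are lost in long runs.

Fix an integer $r\ge2$. Cut $\Z$ into blocks of length $m$ and retain every $r$th block. This gives the $A^m$-valued process
$$X^{[m]}_j:=(X_{jrm+1},\dots,X_{jrm+m})\qquad(j\in\Z).$$

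\claim{Theorem 5.4} If $X$ is not Bernoulli, then $X^{[m]}$ is not Bernoulli for all sufficiently large $m$.\done

\pf{Proof} Suppose that $X^{[m]}$ is Bernoulli for infinitely many $m$. We show that $\Delta(X)\le(1-\frac1r)\Delta(X)$. Then $\Delta(X)=0$, and $X$ is Bernoulli by proposition 2.1.

Put $\e_m:=H(\mu_m)/m-h(X)$, so that $\e_m\to0$. Let $n=Nrm$, and let $\alpha,\beta$ be decompositions of $\mu_n$ with $c(\alpha)+c(\beta)\le\delta$. Their marginals $\alpha_0,\beta_0$ on the retained blocks are decompositions of the law of $N$ consecutive letters of $X^{[m]}$. As such, they have total cost at most $rm\delta$.

Given $(\alpha,\beta)$, we couple $\alpha$ with $\beta$ in stages. First couple $\alpha_0$ and $\beta_0$ optimally. Then take the other blocks in order, numbered $i=1,\dots,N(r-1)$. Let $\alpha_i$ be the conditional law, under $\alpha$, of the $i$th block given those letters of the first word which have already been chosen. Define $\beta_i$ in the same way from the second word, and couple $\alpha_i$ and $\beta_i$ optimally.

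Each $\alpha_i$ $(i\ge1)$ is a decomposition of $\mu_m$. By the chain rule and the bound $\E H(\alpha_0)\le NH(\mu_m)$,
\begin{align*}
\sum_{i\ge1}m\,c(\alpha_i)&=N(r-1)H(\mu_m)-\E H(\alpha)+\E H(\alpha_0)\\
&\le NrH(\mu_m)-H(\mu_n)+nc(\alpha)\ \le\ n(\e_m+c(\alpha)).
\end{align*}
The same holds for $\beta$. Choose $i$ uniformly at random. Since $N(r-1)m\ge n/2$, the resulting decompositions $\alpha_i,\beta_i$ of $\mu_m$ have total cost at most $4\e_m+2\delta$. Therefore
$$\Delta_n(X,\delta)\le\Delta_N(X^{[m]},rm\delta)+\big(1-\tfrac1r\big)\Delta_m(X,4\e_m+2\delta).$$

Other values of $n$ are handled by dropping fewer than $rm$ coordinates, which does not affect the limits below. Fix $\delta_0>0$, and take $m$ such that $4\e_m<\delta_0$ and $X^{[m]}$ is Bernoulli. Let $n\to\infty$ and then $\delta\to0$. As $\Delta(X^{[m]})=0$, we get
$$\Delta(X)\le\big(1-\tfrac1r\big)\Delta_m(X,\delta_0).$$
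Finally, let $m\to\infty$ through such values and then $\delta_0\to0$. \qed

\end{document}
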